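\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ts}{\tilde{\sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[MREIT from one field component]{Global uniqueness and Lipschitz stability in magnetic resonance electrical impedance tomography from one field component}
\author{Claude}
\date{Autonomous unpublished manuscript}


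\begin{abstract}
We consider the recovery of the conductivity of a three-dimensional body from the only component of the magnetic field that an MRI scanner measures. We prove that every smooth conductivity is determined by two generic injected currents, and that the dependence on the data is Lipschitz if the conductivity is known near the boundary. No smallness or symmetry is assumed, and the Jacobian of the potentials may change sign: the usual non-zero constraint is replaced by a generic condition on their level curves. Generic stability fails with one current. The internal data are supplemented with boundary voltages, which are not needed if the conductivity is constant near the boundary and the boundary has a flat, non-horizontal part. A uniqueness theorem of the same kind is obtained for Maxwell's equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This work is about an inverse problem with internal data for the equation
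\begin{equation}\label{eq:cond}
\left\{\begin{array}{ll}
-\dv(\sigma\nabla u^{j})=0 & \text{in }\Omega,\\
\sigma\partial_{\nu}u^{j}=g^{j} & \text{on }\bo,
\end{array}\right.
\end{equation}
where $\Omega\subseteq\R^{3}$ is a smooth bounded domain and $\sigma$ is a positive scalar conductivity. In magnetic resonance electrical impedance tomography (MREIT), the currents $g^{j}$ are injected while the body lies in an MRI scanner. The scanner records the component $B^{j}$ of the induced magnetic field along its own axis, which we take to be $e_{3}$ and call vertical. Amp\`ere's law gives
\begin{equation}\label{eq:laplaceB}
\Delta B^{j}=\{\sigma,u^{j}\}\quad\text{in }\Omega,\qquad\text{where }\{f,h\}=\partial_{1}f\,\partial_{2}h-\partial_{2}f\,\partial_{1}h.
\end{equation}
The other two components can be obtained only by rotating the patient. The basic question is therefore whether $B^{1}$ and $B^{2}$ determine $\sigma$.

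The standard reconstruction method is the harmonic $B_{z}$ algorithm of Seo, Yoon, Woo and Kwon \cite{SYWK}. It solves \eqref{eq:laplaceB} for $(\partial_{1}\sigma,\partial_{2}\sigma)$, updates the unknown potentials $u^{j}$ and iterates. This requires the non-zero constraint
\begin{equation}\label{eq:constraint}
\{u^{1},u^{2}\}\neq0 .
\end{equation}
Uniqueness is known when the problem reduces to two dimensions, and convergence has been proved for conductivities of small variation \cite{LSSW,SW}; see also \cite{GH}. To the best of our knowledge, uniqueness for general conductivities in three dimensions has remained open, even under \eqref{eq:constraint}. We refer to \cite{SW} for a survey.

Constraints like \eqref{eq:constraint} occur throughout hybrid imaging, and in three dimensions they cannot be guaranteed by a fixed choice of boundary values \cite{Cap,ABD}. Alberti \cite{A15} enforced them by using several frequencies, and applied this to MREIT under the assumption that the whole magnetic field is measured (see also \cite{AII}). Other methods rely on complex geometric optics (CGO) solutions \cite{BU}, on the Runge approximation combined with Whitney's projection argument \cite{AC,CD}, or on random boundary values \cite{A22}. These methods use either special illuminations or additional ones. For instance, the count of \cite{AC} gives five generic currents for the local validity of \eqref{eq:constraint}.

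We show that the constraint is not needed. For every smooth $\sigma$, two generic currents determine $\sigma$ among all Lipschitz conductivities, and a Lipschitz stability estimate holds. In place of \eqref{eq:constraint} we only ask that $u^{1}$ and $u^{2}$ have no common level curve and no common critical point in a horizontal plane. Unlike \eqref{eq:constraint}, this condition is generic. Uniqueness also holds for any prescribed pair of independent currents and a generic conductivity. The precise boundary information that we use is listed in $\S$~\ref{sub:main-cond}.

The difference of two conductivities solves a transport equation along horizontal level curves, coupled to an elliptic equation. The coupling is not of lower order. However, the Carleman estimate for the transport equation gains a full power of the large parameter, while the elliptic estimate loses only half a power. It follows that the support of the difference is invariant under the flows along the level curves of all the potentials, and generically no such compact set exists.

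The tools are classical. Carleman estimates were brought to inverse problems by Bukhgeim and Klibanov \cite{BK}, and Bal \cite{Bal} used unique continuation for redundant systems in hybrid imaging. The passage from normals to flows is due to Bony \cite{Bony}. The Fredholm approach to internal data goes back to Kuchment and Steinhauer \cite{KS}, and the use of Runge-type duality for genericity to \cite{GW,AC}.

The same method applies to Maxwell's equations, where the known uniqueness results use the full magnetic field \cite{AII,A15,BG}. We prove that one component suffices, for two generic illuminations. This includes the rotating component $H_{1}+\ii H_{2}$ used in electrical properties tomography \cite{AKLKS}.

Section~\ref{sec:main} contains the statements and some comments, and Section~\ref{sec:proofs} the proofs. In Section~\ref{sec:one} we examine what can be done with a single current. Open questions are collected in Section~\ref{sec:concl}, and three standard tools in Appendix~\ref{sec:tools}.

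\section{Main results}\label{sec:main}

\subsection{The conductivity equation}\label{sub:main-cond}

Let $\sigma\in C^{\infty}(\overline{\Omega})$ be positive. A \emph{current} is an element of $H^{-1/2}(\bo)$ with zero mean. We write $\nabla'=(\partial_{1},\partial_{2})$, and $\|\cdot\|$ denotes the norm of $L^{2}(\Omega)$. Vector fields $I\in L^{2}(\Omega;\R^{3})$ are extended by zero to $\R^{3}$, and we set
\[
\curl_{3}I=\partial_{1}I_{2}-\partial_{2}I_{1},\qquad\B(I)=-\curl_{3}\Bigl(\frac{1}{4\pi|x|}*I\Bigr).
\]
Thus $\B(I)\in H_{\mathrm{loc}}^{1}(\R^{3})$ and $\Delta\B(I)=\curl_{3}I$ in $\R^{3}$. By the Biot--Savart law, the internal data are
\[
B^{j}=\B(\sigma\nabla u^{j})\quad\text{in }\Omega.
\]
The external circuit that carries $g^{j}$ adds a term which is harmonic in $\Omega$ and independent of $\sigma$, and which we omit.

The conductivity is unknown in a compact set $K\subseteq\overline{\Omega}$. A \emph{competitor} is a positive Lipschitz function $\ts$ on $\overline{\Omega}$ that equals $\sigma$ in $\Omega\setminus K$. Its potentials and data, for the same currents, are denoted by $\tilde{u}^{j}$ and $\tilde{B}^{j}$. Voltages are measured on an open set $\Gamma_{0}\subseteq\bo$. We consider three settings.
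\begin{enumerate}
\item[(a)] \emph{No knowledge of $\sigma$:} $K=\overline{\Omega}$, $\Gamma_{0}=\bo$, and the currents are smooth.
\item[(b)] \emph{Local voltages:} $K=\overline{\Omega'}$ for a smooth domain $\Omega'\Subset\Omega$ with $\Omega\setminus K$ connected, and $\Gamma_{0}$ is any non-empty open set.
\item[(c)] \emph{No voltages:} $K$ is as in (b), $\Gamma_{0}=\emptyset$, $\sigma$ is constant in $\Omega\setminus K$, and $\bo$ contains an open piece of a non-horizontal plane.
\end{enumerate}
The flat piece in (c) may be arbitrarily small, for example the site of an electrode.

\begin{defn}
A \emph{common equipotential} of the currents $g^{1},\dots,g^{N}$ is a compact connected subset of $K$, with more than one point, that lies in a horizontal plane and on which each $u^{j}$ is constant. It is a \emph{loop} if it disconnects that plane. A pair $(g^{1},g^{2})$ is \emph{non-degenerate} if it has no common equipotential and there is no point of $K$ where $\nabla'u^{1}=\nabla'u^{2}=0$.
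\end{defn}

We begin with uniqueness.

\begin{thm}\label{thm:unique}
In any of the settings (a), (b) and (c), assume that $g^{1},\dots,g^{N}$ have no common equipotential loop. Let $\ts$ be a competitor such that, for every $j$, $\tilde{B}^{j}=B^{j}$ in $\Omega$ and $\tilde{u}^{j}-u^{j}$ is constant on $\Gamma_{0}$. Then $\ts=\sigma$.
\end{thm}

For stability in setting (b), finitely many voltages are enough. Fix a sequence $(\ell_{i})_{i\ge1}$ of bounded linear functionals on $L^{2}(\Gamma_{0})$ whose common kernel consists of the constants, such as differences of averages over small electrodes.

\begin{thm}\label{thm:stable}
In setting (b) or (c), let $(g^{1},g^{2})$ be non-degenerate and take $\Lambda>0$. There exist $C>0$ and $m\in\mathbb{N}$ such that every competitor with $\ts\ge\Lambda^{-1}$ and $\|\ts\|_{W^{1,\infty}}\le\Lambda$ satisfies
\begin{equation}\label{eq:stable}
\|\ts-\sigma\|\le C\sum_{j=1}^{2}\bigl(\|\Delta(\tilde{B}^{j}-B^{j})\|+R^{j}\bigr).
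\end{equation}
Here $R^{j}=\sum_{i\le m}|\ell_{i}(\tilde{u}^{j}-u^{j})|$ in setting (b), and $R^{j}=\|\tilde{B}^{j}-B^{j}\|$ in setting (c).
\end{thm}

The hypotheses of these two theorems are generic. Fix a non-empty open set $\Gamma\subseteq\bo$, and let $\G$ be the Fr\'echet space of smooth currents supported in $\overline{\Gamma}$. A set is called residual if it contains a countable intersection of open dense sets.

\begin{thm}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item Fix $\sigma$. The pairs with no common equipotential are residual in $\G^{2}$. In settings (b) and (c), so are the non-degenerate pairs.
\item In setting (b) or (c), fix two linearly independent currents. Among the smooth positive conductivities with given values in $\Omega\setminus K$, those for which the pair has no common equipotential are residual in the $C^{\infty}$ topology.
\end{enumerate}
\end{thm}

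In particular, the magnetic data alone are sufficient in setting (c).

\begin{cor}
In setting (c), for every smooth $\sigma$ and for a residual set of pairs of currents supported in $\overline{\Gamma}$, the functions $B^{1}$ and $B^{2}$ determine $\sigma$ among all competitors. The dependence is Lipschitz, in the sense of \eqref{eq:stable}.
\end{cor}

\begin{rem}
If \eqref{eq:constraint} holds in $K$, the pair is non-degenerate, because $(u^{1},u^{2})$ is locally injective on horizontal planes. The converse is far from true. By Lemma~\ref{lem:indep} below, $\nabla'u^{1}$ and $\nabla'u^{2}$ can be prescribed at two interior points of $K$. Hence $\{u^{1},u^{2}\}$ changes sign in $K$ for a non-empty open set of pairs, and Theorem~\ref{thm:stable} applies to a residual subset of these.
\end{rem}

\begin{rem}
The number of currents is optimal: with one current, \eqref{eq:stable} fails on a non-empty open subset of $\G$. Moreover, the hypothesis of Theorem~\ref{thm:unique} cannot be omitted. Both facts are proved in Proposition~\ref{prop:sharp}.
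\end{rem}

\begin{rem}
In setting (b), the data enter Theorems~\ref{thm:unique} and \ref{thm:stable} only through $\Delta B^{j}$. The field of the external circuit then need not be known.
\end{rem}

\subsection{Maxwell's equations}

Let $K$ and $\Gamma_{0}$ be as in setting (b). Take $\omega>0$ and positive functions $\sigma,\varepsilon\in C^{\infty}(\overline{\Omega})$, and set $\kappa=\sigma-\ii\omega\varepsilon$. For smooth tangential fields $\varphi^{j}$ on $\bo$, consider the well-posed problem
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl E^{j}=\ii\omega H^{j},\quad\curl H^{j}=\kappa E^{j} & \text{in }\Omega,\\
E^{j}\times\nu=\varphi^{j}\times\nu & \text{on }\bo.
\end{array}\right.
\end{equation}
Fix $n\in\C^{3}\setminus\{0\}$. The internal data are the scalar functions $n\cdot H^{j}$, where the product is bilinear. Choose a real unit vector $e$ with $n\cdot e=0$, and set
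\[
D=n\cdot(E^{1}\times E^{2}).
\]

\begin{thm}\label{thm:maxwell}
Assume that a dense set of lines parallel to $e$ do not meet $\{x\in K:D(x)=0\}$. Let $\ts$ and $\tilde{\varepsilon}$ be positive Lipschitz functions that equal $\sigma$ and $\varepsilon$ in $\Omega\setminus K$, and suppose that
\[
n\cdot\tilde{H}^{j}=n\cdot H^{j}\text{ in }\Omega,\qquad\tilde{H}^{j}\times\nu=H^{j}\times\nu\text{ on }\Gamma_{0},\qquad j=1,2.
\]
Then $\ts=\sigma$ and $\tilde{\varepsilon}=\varepsilon$. The assumption on $D$ holds for a residual set of pairs $(\varphi^{1},\varphi^{2})$ supported in $\overline{\Gamma}$.
\end{thm}

\section{Propagation along level curves}\label{sec:proofs}

The local argument is given in $\S$~\ref{sub:local} and made global in $\S$~\ref{sub:invariant}. The four theorems are then proved in turn.

\subsection{A local continuation lemma}\label{sub:local}

\begin{lem}\label{lem:local}
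Let $X$ be a smooth real vector field near $x_{0}\in\R^{3}$. Let $b\in L^{2}$ and $w\in H^{1}$ be defined near $x_{0}$, with values in $\C$ and $\C^{k}$ respectively. Assume that $Xb\in L^{2}$ and $\Delta w=\dv G+f$, where
\begin{equation}\label{eq:system}
|G|\le C|b|,\qquad|Xb|+|f|\le C(|b|+|w|+|\nabla w|).
\end{equation}
Suppose that $b$ and $w$ vanish in an open ball $B(y,r)$ with $|x_{0}-y|=r$, and that $X(x_{0})\cdot(x_{0}-y)\neq0$. Then $b$ and $w$ vanish near $x_{0}$.
\end{lem}

\begin{proof}
Set $\psi(x)=r^{2}-|x-y|^{2}-|x-x_{0}|^{2}$. Then $\psi(x_{0})=0$, $X\psi(x_{0})\neq0$, and $\psi\le-|x-x_{0}|^{2}$ on the supports of $b$ and $w$. Let $U$ be a small ball centred at $x_{0}$ such that $X\psi\neq0$ in $\overline{U}$. Let $\phi=e^{\lambda\psi}$ be the weight given by Lemma~\ref{lem:carleman}, and write $\|v\|_{\tau}=\|e^{\tau\phi}v\|_{L^{2}(U)}$.

Let $v\in L^{2}$ have compact support in $U$ and satisfy $Xv\in L^{2}$. With $z=e^{\tau\phi}v$, an integration by parts, justified by Friedrichs' lemma, gives
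\[
\operatorname{Re}\int e^{\tau\phi}(Xv)\,\overline{z}\,dx=-\int\Bigl(\tau X\phi+\frac{1}{2}\dv X\Bigr)|z|^{2}\,dx.
\]
Since $X\phi$ has constant sign, for large $\tau$ we obtain
\begin{equation}\label{eq:transport}
\tau\|v\|_{\tau}\le C\|Xv\|_{\tau}.
\end{equation}

Take $\chi\in C_{c}^{\infty}(U)$ equal to $1$ near $x_{0}$, and put
\[
p=\|\chi b\|_{\tau},\qquad q=\tau^{1/2}\|\chi w\|_{\tau}+\tau^{-1/2}\|\nabla(\chi w)\|_{\tau}.
\]
The terms containing derivatives of $\chi$ are supported where $\phi\le\phi_{1}$, for some $\phi_{1}<1=\phi(x_{0})$. Apply \eqref{eq:transport} to $\chi b$ and Lemma~\ref{lem:carleman} to $\chi w$. By \eqref{eq:system},
\[
\tau p\le C\bigl(p+\tau^{1/2}q+e^{\tau\phi_{1}}\bigr),\qquad q\le C\bigl(p+\tau^{-1/2}q+e^{\tau\phi_{1}}\bigr).
\]
For large $\tau$, the second inequality gives $q\le C(p+e^{\tau\phi_{1}})$, and then the first gives $p\le Ce^{\tau\phi_{1}}$. Letting $\tau\to\infty$, we conclude that $\chi b$ and $\chi w$ vanish where $\phi>\phi_{1}$.
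\end{proof}

\subsection{Invariant sets}\label{sub:invariant}

We now return to \eqref{eq:cond}. Fix functions in $C_{c}^{\infty}(\R^{3})$ that agree with the $u^{j}$ in a neighbourhood of $K$ in $\overline{\Omega}$. They are used in place of the $u^{j}$ whenever a potential is needed outside this neighbourhood. Define
\[
X_{j}=(\partial_{2}u^{j},-\partial_{1}u^{j},0),\qquad\text{so that}\qquad X_{j}f=\{f,u^{j}\}.
\]
The flow $\Phi_{j}^{s}$ of $X_{j}$ preserves the Lebesgue measure, the horizontal planes and the function $u^{j}$. A set is \emph{invariant} if it is preserved by all these flows.

\begin{prop}\label{prop:invariant}
Let $\gamma$ be a positive Lipschitz function on $\R^{3}$. Let $b\in L^{2}(\R^{3})$ and $w^{1},\dots,w^{N}\in H^{1}(\R^{3})$ vanish outside $K$, and assume that the fields $I^{j}=b\nabla u^{j}+\gamma\nabla w^{j}$ satisfy
\begin{equation}\label{eq:divcurl}
\dv I^{j}=0,\qquad\curl_{3}I^{j}=0\qquad\text{in }\R^{3}.
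\end{equation}
Then $F=\supp b\cup\supp w^{1}\cup\dots\cup\supp w^{N}$ is invariant.
\end{prop}

\begin{proof}
The two equations in \eqref{eq:divcurl} may be written as
\begin{align*}
\Delta w^{j} & =-\dv(\gamma^{-1}b\nabla u^{j})+b\nabla u^{j}\cdot\nabla\gamma^{-1}-\nabla\log\gamma\cdot\nabla w^{j},\\
X_{j}b & =-\{\gamma,w^{j}\}.
\end{align*}
Thus $(b,w^{j})$ satisfies \eqref{eq:system} with $X=X_{j}$.

Let $B(y,r)$ be a ball disjoint from $F$ with a point $x_{0}\in F$ on its boundary, and suppose that $X_{j}(x_{0})\cdot(x_{0}-y)\neq0$ for some $j$. By Lemma~\ref{lem:local}, $b$ vanishes near $x_{0}$. The same lemma, applied to the pairs $(0,w^{k})$, shows that every $w^{k}$ vanishes near $x_{0}$. This contradicts $x_{0}\in F$. Hence $X_{j}(x_{0})\cdot(x_{0}-y)=0$ for all $j$, and Lemma~\ref{lem:bony} gives the result.
\end{proof}

\begin{lem}\label{lem:sets}
Let $F\subseteq K$ be compact and invariant.
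\begin{enumerate}
\item If $F$ has non-empty interior, there is a common equipotential loop.
\item If $N=2$ and the pair is non-degenerate, then $F$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be a horizontal plane, and let $S$ be the boundary of $F\cap\Pi$ in $\Pi$. The set $S$ is compact, invariant and nowhere dense in $\Pi$. We claim that each $u^{j}$ is constant on every connected subset of $S$.

The regular points of $u^{j}|_{\Pi}$ are covered by countably many closed rectangles, in local coordinates $(u^{j},t)$ in which $X_{j}$ is parallel to $\partial_{t}$. If $Q$ is one of them, the compact set $u^{j}(S\cap Q)$ has empty interior. Indeed, otherwise $S$ would contain an open subset of $Q$, by invariance. The critical values taken on $S$ form a compact null set, by Sard's theorem. By Baire's theorem $u^{j}(S)$ contains no interval, and the claim follows.

In case (1), choose $\Pi$ so that $F\cap\Pi$ has interior points. Then $S$ disconnects $\Pi$. A compact set that disconnects the plane has a connected component that does so, and this component is a common equipotential loop.

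In case (2), suppose that $F$ meets $\Pi$ and take $x\in S$. We have $X_{j}(x)\neq0$ for some $j$. A short arc of the orbit of $X_{j}$ through $x$ lies in $S$, and so is a common equipotential, contrary to the assumption.
\end{proof}

\subsection{Uniqueness}

The next lemma turns the boundary information into compactness of the support.

\begin{lem}\label{lem:support}
In any of the three settings, let $\gamma$ be a competitor, let $b\in L^{2}(\Omega)$ vanish outside $K$, and let $w\in H^{1}(\Omega)$ be constant on $\Gamma_{0}$. Assume that $I=b\nabla u^{j}+\gamma\nabla w$ satisfies
\begin{equation}\label{eq:weak}
\int_{\Omega}I\cdot\nabla\zeta\,dx=0,\qquad\zeta\in H^{1}(\Omega),
\end{equation}
and that $\B(I)=0$ in $\Omega$. Then, after subtracting a constant, $w$ extends to a function in $H^{1}(\R^{3})$ that vanishes outside $K$, and $I$ satisfies \eqref{eq:divcurl}. In setting (b), it suffices that $\Delta\B(I)=0$ in $\Omega$.
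\end{lem}

\begin{proof}
Equation \eqref{eq:weak} says that $\dv I=0$ in $\R^{3}$. The function $\B(I)$ is harmonic outside $\overline{\Omega}$, tends to zero at infinity and has zero trace on $\bo$. So it vanishes identically, and $\curl_{3}I=0$ in $\R^{3}$. In setting (a) there is nothing more to prove.

In the other settings, $w$ solves $\dv(\sigma\nabla w)=0$ in the connected set $\Omega\setminus K$, with $\partial_{\nu}w=0$ on $\bo$. In particular, $w$ is smooth up to $\bo$. In setting (b), uniqueness for the Cauchy problem on $\Gamma_{0}$ shows that $w$ is constant in $\Omega\setminus K$. Then $I$ has compact support in $\Omega$, so the equation $\curl_{3}I=0$ is needed only in $\Omega$.

In setting (c), $w$ is harmonic in $\Omega\setminus K$. The part of the distribution $\curl_{3}I$ carried by $\bo$ vanishes, and this means that
\begin{equation}\label{eq:tangent}
(e_{3}\times\nu)\cdot\nabla w=0\quad\text{on }\bo.
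\end{equation}
Let $\nu_{0}$ be the normal to the flat piece, and set $a=e_{3}\times\nu_{0}\neq0$. On that piece, $\partial_{a}w=0$ by \eqref{eq:tangent}, and $\partial_{\nu}\partial_{a}w=\partial_{a}\partial_{\nu}w=0$. As $\partial_{a}w$ is harmonic, it vanishes in $\Omega\setminus K$. Therefore $\nabla w$ is orthogonal to $a$, $\nu$ and $e_{3}\times\nu$ at every point of $\bo$. Now
\[
\det\begin{bmatrix}a & \nu & e_{3}\times\nu\end{bmatrix}=-\nu_{3}\,(a\cdot\nu),
\]
and the Gauss map of $\bo$ is onto. Hence $\nabla w=0$ on a non-empty open subset of $\bo$, and $w$ is again constant in $\Omega\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Set $b=\ts-\sigma$ and $w^{j}=\tilde{u}^{j}-u^{j}$. Then
\[
I^{j}=\ts\nabla\tilde{u}^{j}-\sigma\nabla u^{j}=b\nabla u^{j}+\ts\nabla w^{j}
\]
satisfies the hypotheses of Lemma~\ref{lem:support}. Extend $b$ by zero, and $\ts$ to a positive Lipschitz function on $\R^{3}$. By Proposition~\ref{prop:invariant}, there is a compact invariant subset of $K$ that contains the open set $\{x\in\Omega:b(x)\neq0\}$. By Lemma~\ref{lem:sets}, this open set is empty.
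\end{proof}

\subsection{Stability}

In this subsection we are in setting (b) or (c). Write $\NN(\beta)=\|X_{1}\beta\|+\|X_{2}\beta\|$. Where \eqref{eq:constraint} fails, $\NN(\beta)$ does not control $\nabla'\beta$. The following weaker properties are enough.

\begin{lem}\label{lem:poincare}
Let $(g^{1},g^{2})$ be non-degenerate. The following hold for all Lipschitz functions $\beta$ supported in $K$.
\begin{enumerate}
\item $\|\beta\|\le C\NN(\beta)$.
\item For every $\delta>0$ there is a splitting $\beta=\beta'+\beta''$, with both terms supported in a fixed compact subset of $\Omega$, such that
\[
\|\beta'\|+\|\nabla'\beta'\|\le C_{\delta}\NN(\beta),\qquad\|\beta''\|\le2\delta\NN(\beta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $O$ be the set of points of $\R^{3}$ having a neighbourhood $U$ such that $\|\beta\|_{L^{2}(U)}\le C_{U}\NN(\beta)$ for all $\beta$. It is open and contains $\R^{3}\setminus K$. Since the flows preserve the measure,
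\[
\|\beta\|_{L^{2}(\Phi_{j}^{s}(U))}\le\|\beta\|_{L^{2}(U)}+|s|\,\|X_{j}\beta\|.
\]
So $O$ is invariant, and its complement is empty by Lemma~\ref{lem:sets}. Finitely many of the sets $U$ cover $K$.

(2) Let $Y$ be the open set of points that either lie outside $K$ or satisfy \eqref{eq:constraint}. On each compact subset of $Y$ we have $|\nabla'\beta|\le C(|X_{1}\beta|+|X_{2}\beta|)$ almost everywhere.

Take $x\in K$ and $j$ with $X_{j}(x)\neq0$. The arc $\{\Phi_{j}^{s}(x):|s|\le\delta\}$ meets $Y$. If not, it would lie in $K$ and $\{u^{1},u^{2}\}$ would vanish on it, so that both potentials would be constant on it.

We can therefore choose finitely many non-negative $\chi_{i}\in C_{c}^{\infty}(\Omega)$, supported in a fixed compact neighbourhood of $K$, with $\sum_{i}\chi_{i}\le1$ and equality on $K$. To each of them corresponds a map $\Psi_{i}=\Phi_{j_{i}}^{s_{i}}$ such that $|s_{i}|\le\delta$ and $\Psi_{i}(\supp\chi_{i})\subseteq Y$. Set
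\[
\beta'=\sum_{i}\chi_{i}\,(\beta\circ\Psi_{i}),\qquad\beta''=\sum_{i}\chi_{i}\,(\beta-\beta\circ\Psi_{i}).
\]
The maps $\Psi_{i}$ preserve horizontal planes, so $\nabla'(\beta\circ\Psi_{i})$ is controlled by $(\nabla'\beta)\circ\Psi_{i}$. Together with (1), this gives the estimate for $\beta'$. The estimate for $\beta''$ follows from
\[
|\beta''|\le\sum_{j=1}^{2}\int_{-\delta}^{\delta}|X_{j}\beta|\circ\Phi_{j}^{s}\,ds.\qedhere
\]
\end{proof}

We also need a partial regularity estimate. Let $\gamma\ge\Lambda^{-1}$ with $\|\gamma\|_{W^{1,\infty}}\le\Lambda$, let $\beta$ be supported in a fixed compact subset of $\Omega$, and let $v\in H^{1}(\Omega)$ have zero mean and solve
\begin{equation}\label{eq:v}
\int_{\Omega}(\gamma\nabla v+\beta\nabla u^{j})\cdot\nabla\zeta\,dx=0,\qquad\zeta\in H^{1}(\Omega).
\end{equation}
Then
\begin{equation}\label{eq:partial}
\|v\|_{H^{1}(\Omega)}\le C\|\beta\|,\qquad\|\nabla'v\|_{H^{1}(\Omega')}\le C(\|\beta\|+\|\nabla'\beta\|).
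\end{equation}
The first bound is the energy estimate. The second is Caccioppoli's inequality for horizontal difference quotients of $v$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose that the statement is false. For each $k$, let $\ts_{k}$ violate \eqref{eq:stable} with $C=m=k$. Set $t_{k}=\|\ts_{k}-\sigma\|>0$ and
\[
\beta_{k}=t_{k}^{-1}(\ts_{k}-\sigma),\qquad v_{k}^{j}=t_{k}^{-1}(\tilde{u}_{k}^{j}-u^{j}),\qquad I_{k}^{j}=\beta_{k}\nabla u^{j}+\ts_{k}\nabla v_{k}^{j},
\]
where the potentials have zero mean. Then $\|\beta_{k}\|=1$, and $v_{k}^{j}$ solves \eqref{eq:v} with $\gamma=\ts_{k}$ and $\beta=\beta_{k}$. Moreover,
\begin{equation}\label{eq:small}
X_{j}\beta_{k}+\{\ts_{k},v_{k}^{j}\}=\Delta\B(I_{k}^{j})\longrightarrow0\quad\text{in }L^{2}(\Omega).
\end{equation}
In setting (b) we also have $\ell_{i}(v_{k}^{j})\to0$ for every $i$, and in setting (c) we have $\|\B(I_{k}^{j})\|\to0$.

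By \eqref{eq:partial}, along a subsequence $\ts_{k}\to\gamma$ uniformly, $\beta_{k}\rightharpoonup\beta$ in $L^{2}(\Omega)$ and $v_{k}^{j}\rightharpoonup v^{j}$ in $H^{1}(\Omega)$. The function $\gamma$ is a competitor, and $I_{k}^{j}\rightharpoonup\beta\nabla u^{j}+\gamma\nabla v^{j}$. The limits satisfy the hypotheses of Lemma~\ref{lem:support}. By Proposition~\ref{prop:invariant} and part (2) of Lemma~\ref{lem:sets}, $\beta=0$ and $v^{j}=0$.

By \eqref{eq:partial} and \eqref{eq:small}, $\NN(\beta_{k})$ is bounded. Given $\delta>0$, split $\beta_{k}$ as in Lemma~\ref{lem:poincare}, and split $v_{k}^{j}$ accordingly by linearity of \eqref{eq:v}. By \eqref{eq:partial}, $\nabla'v_{k}^{j}$ is the sum of a sequence bounded in $H^{1}(\Omega')$ and a sequence of norm at most $C\delta$ in $L^{2}(\Omega')$, with $C$ independent of $\delta$. Hence $(\nabla'v_{k}^{j})_{k}$ is precompact in $L^{2}(\Omega')$, and so it tends to zero there.

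The bracket in \eqref{eq:small} involves only $\nabla'v_{k}^{j}$, and $\beta_{k}$ is supported in $K$. Therefore $\NN(\beta_{k})\to0$. This contradicts $\|\beta_{k}\|=1$ and part (1) of Lemma~\ref{lem:poincare}.
\end{proof}

\subsection{Genericity}

Let $u^{g}$ denote the potential generated by the current $g$.

\begin{lem}\label{lem:indep}
Let $T\neq0$ be a finite linear combination of evaluations at points of $\overline{\Omega}$ and of horizontal derivatives, of any order, at points of $\Omega$. If $T$ annihilates the constants, then $Tu^{g}\neq0$ for some $g\in\G$.
\end{lem}

\begin{proof}
Apply $T$ to the Neumann function of \eqref{eq:cond} in its second variable, and call the result $V$. Then $Tu^{g}=\int_{\bo}gV\,ds$. Suppose that this vanishes for all $g\in\G$. Away from $\supp T$, the function $V$ is constant on $\Gamma$ and has zero normal derivative on $\bo$. By uniqueness for the Cauchy problem, we may assume that $V=0$ in $\Omega\setminus\supp T$.

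Since the Neumann function is unbounded near its pole, $T$ has no mass on $\bo$. So $V$ is a distribution with finite support in $\Omega$, and $T=-\dv(\sigma\nabla V)$. At a point of $\supp V$, the symbol of the top order part of $T$ is then a non-zero multiple of $|\xi|^{2}$. This is impossible, because that symbol does not depend on $\xi_{3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The projection of a common equipotential on the first or on the second coordinate axis contains an interval. By symmetry we consider the first axis. There are then rational numbers $s_{0}<s_{1}<s_{2}<s_{3}$ and points $x^{i}=(s_{i},y_{i},z)\in K$ at which
\[
\Theta=\bigl(u^{j}(x^{i})-u^{j}(x^{0})\bigr)_{i=1,2,3,\;j=1,2}\in\R^{6}
\]
vanishes. For fixed $s_{0},\dots,s_{3}$, these are six equations in five parameters $(y_{0},\dots,y_{3},z)$, which range over a compact set. In setting (a), we use a fixed linear extension operator to define $\Theta$ near this set. There are countably many choices of the $s_{i}$. By Lemma~\ref{lem:trans}, it is therefore enough to check that the derivative of $\Theta$ is onto, with respect to the currents in part (1) and to the conductivity in part (2).

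(1) Surjectivity follows from Lemma~\ref{lem:indep}. In settings (b) and (c), the same two lemmata apply to $(\nabla'u^{1}(x),\nabla'u^{2}(x))\in\R^{4}$, with three parameters $x\in K$. This excludes common horizontal critical points.

(2) Suppose that a non-zero covector $(c_{ij})$ annihilates the range of the derivative, and set $c_{0j}=-\sum_{i\ge1}c_{ij}$. Let $V_{j}$ solve
\[
-\dv(\sigma\nabla V_{j})=\sum_{i=0}^{3}c_{ij}\delta_{x^{i}}\quad\text{in }\Omega,\qquad\partial_{\nu}V_{j}=0\quad\text{on }\bo.
\]
The derivative of $\sum_{i,j}c_{ij}u^{j}(x^{i})$ in the direction $\beta\in C_{c}^{\infty}(\Omega')$ is $-\int\beta\sum_{j}\nabla u^{j}\cdot\nabla V_{j}\,dx$. Hence $\sum_{j}\nabla u^{j}\cdot\nabla V_{j}=0$ in $\Omega'$, away from the points $x^{i}$.

Choose $i$ with $(c_{i1},c_{i2})\neq0$, translate $x^{i}$ to the origin and set $v=c_{i1}u^{1}+c_{i2}u^{2}$. The currents are independent, so $v$ is not constant. By strong unique continuation, the Taylor series of $v-v(0)$ starts with a non-zero homogeneous polynomial $P$ of some degree $k\ge1$.

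Let $G$ be a local fundamental solution with pole at the origin, so that
\[
\nabla G=-\frac{x}{4\pi\sigma(0)|x|^{3}}+O(|x|^{-1}).
\]
Each $V_{j}-c_{ij}G$ is smooth near the origin. Therefore, in $\Omega'$, the function
\[
\nabla v\cdot\nabla G=-\frac{kP(x)}{4\pi\sigma(0)|x|^{3}}+O(|x|^{k-2})
\]
agrees with a function that is smooth near the origin. The set $\Omega'$ contains a truncated open cone with vertex at the origin. Comparing expansions along its rays, we find that $k\ge3$ and that $P(x)/|x|^{3}$ is a polynomial in the cone. This is absurd, since $|x|^{3}$ is not a rational function.
\end{proof}

\subsection{Maxwell's equations}

Eliminating the electric field from \eqref{eq:maxwell} gives
\begin{equation}\label{eq:H}
-\Delta H^{j}=\nabla\log\kappa\times\curl H^{j}+\ii\omega\kappa H^{j}.
\end{equation}
In particular, unique continuation holds. A solution whose tangential electric and magnetic fields vanish on an open part of $\bo$ can be extended by zero across it, and so it vanishes too.

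\begin{proof}[Proof of Theorem~\ref{thm:maxwell}]
Set $h^{j}=\tilde{H}^{j}-H^{j}$, $b=\log\tilde{\kappa}-\log\kappa$ and $J^{j}=\kappa E^{j}$. By the boundary data on $\Gamma_{0}$, $h^{j}$ vanishes in $\Omega\setminus K$. Subtracting the equations \eqref{eq:H} for the two media, we get
\begin{equation}\label{eq:h}
-\Delta h^{j}=\nabla b\times J^{j}+f^{j},\qquad|f^{j}|\le C(|b|+|h^{j}|+|\nabla h^{j}|).
\end{equation}
Since $\nabla b\times J^{j}=\curl(bJ^{j})-b\curl J^{j}$, this has the form required in Lemma~\ref{lem:local}, with $w=(h^{1},h^{2})$.

Multiplying \eqref{eq:h} by $n$ and using $n\cdot h^{j}=0$ yields $(J^{j}\times n)\cdot\nabla b=-n\cdot f^{j}$. Now
\[
(J^{1}\times n)\times(J^{2}\times n)=\kappa^{2}Dn.
\]
Where $D\neq0$, the vectors $J^{j}\times n$ thus span $\{\xi\in\C^{3}:n\cdot\xi=0\}$, which contains $e$. So \eqref{eq:system} holds locally there, with $X=e$.

Let $F=\supp b\cup\supp w\subseteq K$. By Lemma~\ref{lem:local}, the hypothesis of Lemma~\ref{lem:bony} holds for $F$ and $e$ in the open set $\R^{3}\setminus\{x\in K:D(x)=0\}$. A line parallel to $e$ that lies in this open set and meets $F$ would be contained in $F$, which is compact. Hence $b$ vanishes on a dense set of lines, and $\tilde{\kappa}=\kappa$.

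For the genericity, we first show that $\varphi\mapsto E(x_{0})$ is onto $\C^{3}$ for each $x_{0}\in\Omega$. Suppose that $p\cdot E(x_{0})=0$ for all $\varphi$ supported in $\overline{\Gamma}$, and solve
\[
\curl\mathcal{E}=\ii\omega\mathcal{H},\quad\curl\mathcal{H}=\kappa\mathcal{E}+p\delta_{x_{0}}\quad\text{in }\Omega,\qquad\mathcal{E}\times\nu=0\quad\text{on }\bo.
\]
By reciprocity, $\mathcal{H}\times\nu=0$ on $\Gamma$, and so both fields are supported at $x_{0}$. The distribution $\mathcal{H}$ solves \eqref{eq:H} with an additional source of order at most one. A non-zero distribution supported at a point would produce a source of order at least two. Thus $\mathcal{H}=0$, whence $\curl(p\delta_{x_{0}})=0$ and $p=0$.

Fix a line $L$ parallel to $e$. Apply Lemma~\ref{lem:trans} to $n\times E^{1}$, which takes values in a complex plane. It follows that $n\times E^{1}\neq0$ on $L\cap K$ for an open dense set of pairs. On this set, apply the lemma to $D=E^{2}\cdot(n\times E^{1})\in\C$. We obtain an open dense set of pairs for which $D\neq0$ on $L\cap K$. It remains to intersect over a countable dense family of lines.
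\end{proof}

\section{The case of a single current}\label{sec:one}

We first show that equipotential loops are a real obstruction.

\begin{prop}\label{prop:sharp}
Consider setting (b) or (c), with one current.
\begin{enumerate}
\item For $\sigma=1$ and $g=\nu_{3}$, there is a smooth competitor $\ts\neq1$ with $\tilde{B}=B$ in $\Omega$ and $\tilde{u}=u$ on $\bo$.
\item For every $\sigma$ there is a non-empty open set of currents in $\G$ for which
\[
\|\ts-\sigma\|\le C\bigl(\|\Delta(\tilde{B}-B)\|+\|\tilde{B}-B\|+\|\tilde{u}-u\|_{L^{2}(\bo)}\bigr)
\]
fails for every $C$, along a sequence of competitors converging to $\sigma$ in $C^{1}(\overline{\Omega})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take the origin in $\Omega'$, so that $u=x_{3}$. Let $w\not\equiv0$ be smooth, axisymmetric, odd in $x_{3}$, small in $C^{1}$ and supported in a small cylinder in $\Omega'$ centred at the origin. Set $\tilde{u}=x_{3}+w$. Solve $\nabla\log\ts\cdot\nabla\tilde{u}=-\Delta w$ along the integral curves of $\nabla\tilde{u}$, with $\ts=1$ below the cylinder.

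These curves are symmetric about $\{x_{3}=0\}$ and $\Delta w$ is odd, so $\ts=1$ outside the cylinder. Also $\ts\neq1$, as $w$ is not harmonic. The field $I=\ts\nabla\tilde{u}-e_{3}$ is divergence free, compactly supported and axisymmetric, and it has no azimuthal component. Hence $\curl_{3}I=0$ in $\R^{3}$ and $\B(I)=0$.

(2) Take $x_{0}\in\Omega'$. By Lemma~\ref{lem:indep}, some $g\in\G$ gives $\nabla'u(x_{0})=0$ and a positive definite horizontal Hessian at $x_{0}$. So there is a horizontal disc in $\Omega'$, centred at $x_{0}$, on whose boundary $u>u(x_{0})$. This last condition is open in $g$.

For any such $g$ we can choose $a\in C_{c}^{\infty}(\Omega')$ with $a(x_{0})\neq0$, of the form $\chi_{1}(x_{3})\chi_{2}(u)$ in the cylinder over the disc and zero elsewhere. Set $\ts_{k}=\sigma+k^{-2}a\cos(kx_{3})$, and define $\beta_{k}$, $v_{k}$ and $I_{k}$ as in the proof of Theorem~\ref{thm:stable}.

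Then $\{\beta_{k},u\}=0$, $\nabla'\beta_{k}$ is bounded and $\beta_{k}\rightharpoonup0$. Hence $v_{k}\rightharpoonup0$ in $H^{1}(\Omega)$ and $I_{k}\rightharpoonup0$ in $L^{2}(\Omega)$. By \eqref{eq:partial} in $\Omega'$, and by Caccioppoli's inequality away from $\supp a$, we have $\|\nabla'v_{k}\|\to0$. Therefore $\Delta\B(I_{k})=\{\ts_{k},v_{k}\}$ tends to zero in $L^{2}(\Omega)$. The norms $\|\B(I_{k})\|$ and $\|v_{k}\|_{L^{2}(\bo)}$ tend to zero by compactness, while $\|\beta_{k}\|=1$.
\end{proof}

On the other hand, a current adapted to $\sigma$ is enough on its own, in any domain and without voltages.

\begin{prop}\label{prop:cgo}
For every $\sigma$ and $\Lambda$ there is a non-empty open set of smooth currents on $\bo$, and a constant $C$, such that
\[
\|\ts-\sigma\|\le C\|\Delta(\tilde{B}-B)\|
\]
whenever $\ts\ge\Lambda^{-1}$, $|\nabla\ts|\le\Lambda$ and $\ts=\sigma$ on $\bo$.
\end{prop}

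\begin{proof}
By \cite{BU}, for large $\tau$ there is a smooth solution $U=\sigma^{-1/2}e^{\tau(x_{1}+\ii x_{2})}(1+\rho)$ of $\dv(\sigma\nabla U)=0$ with $\|\rho\|_{C^{1}(\overline{\Omega})}\le C/\tau$. Set $v=\operatorname{Im}U$. If $\tau$ is large, every solution $u$ that is close enough to $\operatorname{Re}U$ in $C^{1}(\overline{\Omega})$ satisfies
\[
\{u,v\}\ge\tfrac{1}{2}\tau^{2}|U|^{2},\qquad|\nabla u|\le2\tau|U|.
\]
Set $b=\ts-\sigma$ and $w=\tilde{u}-u$. Since $b=0$ on $\bo$, we have $\int b^{2}\{u,v\}\,dx=2\int bv\{b,u\}\,dx$, whence $\|\{b,u\}\|\ge\frac{1}{4}\tau^{2}\|bU\|$. The energy estimate gives
\[
\|\{\ts,w\}\|\le\Lambda^{2}\|b\nabla u\|\le2\Lambda^{2}\tau\|bU\|.
\]
As $\Delta(\tilde{B}-B)=\{b,u\}+\{\ts,w\}$, it suffices to take $\tau\ge16\Lambda^{2}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

One component of the magnetic field determines a general smooth conductivity in three dimensions, for two generic currents. The Jacobian constraint is needed neither for uniqueness nor for Lipschitz stability. What matters is that the horizontal level curves of the two potentials together connect every point to the region where the conductivity is known.

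We have not proved uniqueness for every pair of independent currents and every conductivity. By Proposition~\ref{prop:invariant}, a counterexample in one of our settings would need a common equipotential loop in each plane of an open family of horizontal planes. It would be interesting to know whether one exists.

It also remains open whether, for generic currents, the voltages can be dispensed with in domains without a flat piece. In addition, the constant in Theorem~\ref{thm:stable} comes from a compactness argument and is not explicit. Finally, tissue conductivities are often discontinuous, and the method should be extended to piecewise smooth coefficients, for which non-zero constraints were studied in \cite{CD}.

\appendix

\section{Standard tools}\label{sec:tools}

\subsection{A Carleman estimate with a source in divergence form}

The following estimate is known \cite{IP}. We derive the local version that we need from the classical one.

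\begin{lem}\label{lem:carleman}
Let $U\subseteq\R^{3}$ be a ball, and let $\psi$ be smooth with $\nabla\psi\neq0$ in $\overline{U}$. For $\lambda$ large, set $\phi=e^{\lambda\psi}$ and $\|v\|_{\tau}=\|e^{\tau\phi}v\|_{L^{2}(U)}$. Let $U'\Subset U$. If $w\in H^{1}$, $G\in L^{2}$ and $f\in L^{2}$ are supported in $U'$ and $\Delta w=\dv G+f$, then for large $\tau$
\[
\tau^{1/2}\|w\|_{\tau}+\tau^{-1/2}\|\nabla w\|_{\tau}\le C\bigl(\|G\|_{\tau}+\tau^{-1}\|f\|_{\tau}\bigr).
\]
\end{lem}

\begin{proof}
Set $P=e^{\tau\phi}\Delta e^{-\tau\phi}$, $v=e^{\tau\phi}w$ and $M=\|G\|_{\tau}+\tau^{-1}\|f\|_{\tau}$. By \cite[Chapter XXVIII]{Hor}, for $\lambda$ large and then $\tau$ large,
\[
\tau^{3/2}\|\zeta\|_{L^{2}}\le C\|P\zeta\|_{L^{2}},\qquad\zeta\in C_{c}^{\infty}(U).
\]
By the Hahn--Banach theorem there is $z$ with $P^{*}z=v$ in $U$ and $\|z\|_{L^{2}(U)}\le C\tau^{-3/2}\|v\|_{L^{2}}$. Caccioppoli's inequality gives $\|\nabla z\|_{L^{2}(U')}\le C\tau^{-1/2}\|v\|_{L^{2}}$. Since
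\[
Pv=\dv(e^{\tau\phi}G)+e^{\tau\phi}(f-\tau\nabla\phi\cdot G),
\]
we obtain $\|v\|_{L^{2}}^{2}=\langle Pv,z\rangle\le C\tau^{-1/2}M\|v\|_{L^{2}}$. Testing the same equation with $v$ gives $\|\nabla v\|_{L^{2}}\le C(\tau\|v\|_{L^{2}}+M)$, and the result follows.
\end{proof}

\subsection{Invariance of closed sets}

\begin{lem}[{\cite[Th\'eor\`eme 2.1]{Bony}}]\label{lem:bony}
Let $F$ be a relatively closed subset of an open set $O\subseteq\R^{3}$, and let $X$ be a locally Lipschitz vector field in $O$. Assume that $X(x_{0})\cdot(x_{0}-y)=0$ whenever $x_{0}\in F$ lies on the boundary of an open ball $B(y,r)\subseteq O\setminus F$. Then every integral curve of $X$ in $O$ that meets $F$ is contained in $F$.
\end{lem}

\subsection{Transversality}

\begin{lem}\label{lem:trans}
Let $\mathcal{X}$ be an open subset of a real affine Fr\'echet space, let $P\subseteq\R^{m}$ be compact, and take $l>m$. Let $\Theta(\xi,p)\in\R^{l}$ be continuous for $\xi\in\mathcal{X}$ and $p$ near $P$, and smooth when $\xi$ is restricted to finite-dimensional affine subspaces. If $\partial_{\xi}\Theta$ is onto at every point of $\mathcal{X}\times P$, then the set of $\xi$ such that $\Theta(\xi,\cdot)$ has no zero in $P$ is open and dense.
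\end{lem}

\begin{proof}
The set is open because $P$ is compact. Given $\xi_{0}$, by compactness there is a finite-dimensional space $V$ such that the restriction of $\Theta$ to $(\xi_{0}+V)\times\R^{m}$ is a submersion near $\{\xi_{0}\}\times P$. There its zero set is a manifold of dimension $\dim V+m-l<\dim V$. The projection of this manifold on $\xi_{0}+V$ has measure zero, which gives the density.
\end{proof}

\end{document}
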